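# Generic scale of growing networks with nonlinear preferential linking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how the mean degree distribution $P(k,t)$ of a network of $t$ nodes deviates from the stationary one, $P(k)$, when each new node is linked to an old one with probability proportional to a function $f(k)$ of its degree. Earlier finite-size scaling solutions require a linear or constant $f$. We treat all sublinear $f$ bounded away from zero, a broad class of asymptotically linear $f$, and all initial configurations, uniformly in $k$. If $\sum_k f(k)^{-2}$ converges, then $P(k,t)/P(k)$ tends to a scaling function that has a hump for every initial configuration. If the sum diverges, the ratio tends to an error function, which has no hump and does not depend on the initial configuration. For $f(k)=k^\alpha$, $0\le\alpha\le1$, the hump exists exactly when $\alpha>1/2$.

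---

The degree distribution of a growing network is always measured at a finite size. Dorogovtsev, Mendes and Samukhin [1] solved a scale-free model exactly and found that its power law $k^{-\gamma}$ ends at $k\sim t^\beta$, $\beta=1/(\gamma-1)$, with a hump just before the end. They attributed the hump to the initial configuration and gave a scaling argument that these features are general. The cut-off was later computed for the Barabási–Albert tree [2–4], for linear preference with an initial attractiveness [3,4], and for uniform linking, where it is a front at $k\approx2\ln t$ [4]. The memory of the initial tree under linear preference has also been established by other means [5,6].

In all these solutions the sum of the attachment weights is not random, so the master equation closes. For a nonlinear preference it does not close. There one knows the limit at fixed $k$ [7,8] and the growth of the largest degree [9]. One also knows that the convergence of $\sum f(k)^{-2}$ governs whether one node eventually keeps the lead [9–11]. These results do not give $P(k,t)$ near the cut-off, where a small *relative* error is needed.

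Does finite-size scaling survive without linearity? Must there be a hump, and does it require a power law? In this Letter we answer these questions. The cut-off and the hump predicted in [1] are proved for asymptotically linear preference. The hump turns out to persist among networks that are not scale-free, up to a sharp boundary.

We consider the model of [7]. Initially there are $t_0$ nodes with arbitrary positive degrees, which we call the seed.

(i) At each step one node is added.

(ii) It is joined by one link to an old node, chosen with probability proportional to $f(k)$, where $k$ is the degree of that node.

We assume that

$$
f_0\equiv\inf_k f(k)>0,\qquad \frac{f(k)}k\to a\in[0,\infty),\qquad M(a)=\infty,\qquad\text{where } M(b)=\sum_{k\ge2}\prod_{i<k}\frac{f(i)}{f(i)+b}. \tag{1}
$$

The condition $M(a)=\infty$ is automatic if $a=0$, and it holds if $f(k)=ak+O(k^{1-\epsilon})$. No monotonicity is required. For $b>0$, the product in (1) is $O(k^{-r})$ for every $r<b/a$, and this remains true if a positive constant is added to $f$. Hence $M$ is finite for $b>a$, and $M(\lambda)=1$ has a unique root $\lambda>a$. Put

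$$
u_k=\frac{\lambda}{f(k)+\lambda},\qquad q_k=\prod_{i<k}(1-u_i),\qquad P(k)=u_kq_k. \tag{2}
$$

Here $P(k)$ is the stationary distribution [7,8], and $q_k=\sum_{i\ge k}P(i)$. Let $p(k,v,t)$ be the probability that node $v$ has degree $k$ at size $t$, and let $P(k,t)=t^{-1}\sum_vp(k,v,t)$. We prove three statements.

**(A)** *Let $\sum f(k)^{-2}<\infty$. For each seed there is a continuous function $\Phi$ on $[0,\infty]$, with $\Phi(0)=0$ and $\Phi(\infty)=1$, such that*

$$
\sup_{k\ge1}\left|\frac{P(k,t)}{P(k)}-\Phi(tq_k)\right|\to0\qquad(t\to\infty). \tag{3}
$$

*It is the mean density of the points $U_v=\lim_kq_kt_v(k)$, where $t_v(k)$ is the size at which node $v$ reaches degree $k$.*

**(B)** *In this case $\max\Phi>1$ for every seed. For fixed $f$, this maximum can be made arbitrarily large by the choice of the initial tree.*

**(C)** *Let $\sum f(k)^{-2}=\infty$. Put $\mu_k=\sum_{i\le k}u_i$ and $\sigma_k^2=\sum_{i\le k}u_i^2$. For every seed,*

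$$
\sup_{k\ge1}\left|\frac{P(k,t)}{P(k)}-\frac12\,\mathrm{erfc}\!\left(\frac{\mu_k-\ln t}{\sqrt2\,\sigma_k}\right)\right|\to0. \tag{4}
$$

In case (A) we have $q_{k+1}/q_k\to1$, so $\sup_kP(k,t)/P(k)$ tends to $\max\Phi$. In case (C) it tends to one. Thus a hump of nonvanishing height exists if and only if $\sum f(k)^{-2}<\infty$.

We begin with the standard embedding in continuous time [8]. Each node of degree $i$ produces a child at rate $f(i)$, independently of the others. The successive states of this branching process are those of the network.

For a node $v$, let $s$ be the size at which it is first present and let $d$ be its degree at that moment. Thus $s=t_0$ for seed nodes, and $d=1$ for all other nodes. We start the clock $\tau$ of $v$ at that moment. The *family* of $v$ consists of $v$ and its subsequent descendants. Let $T_i$ be the time at which $v$ reaches degree $i$, and put

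$$
\xi_v(z)=\sum_{i>d}e^{-\lambda zT_i},\qquad z_0=a/\lambda<1 .
$$

For $d=1$ we have $\mathbb E\,\xi_v(z)=M(\lambda z)$. Minkowski's inequality and the bound following (1) show that $\|\xi_v(z)\|_2$ is locally bounded in $\mathrm{Re}\,z>z_0$.

We use Nerman's theorem [12, Theorem 5.4], with the positivity criterion of [13], in the following form. Let $d=1$, and give each node a right-continuous score $\phi(\tau)\ge0$ at age $\tau$. Suppose that $\mathbb E\,\xi_v(1)^2<\infty$, and that $\mathbb E\,\xi_v(z)$ and $\mathbb E\sup_\tau e^{-\lambda z\tau}\phi(\tau)$ are finite for some $z<1$. Then $e^{-\lambda\tau}$ times the total score of the family converges almost surely to $W\lambda\int_0^\infty e^{-\lambda\tau}\mathbb E\phi(\tau)\,d\tau$. The factor $W\in(0,\infty)$ does not depend on $\phi$.

The scores $1$ and $f(\text{degree})$ qualify, since both are at most $C[1+e^{\lambda z\tau}\xi_v(z)]$. Also, $\sum_kf(k)P(k)=\lambda$. So the size $Z$ and the total weight $\Sigma$ of a family satisfy

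$$
e^{-\lambda\tau}Z(\tau)\to W,\qquad \Sigma(\tau)/Z(\tau)\to\lambda,\qquad \mathbb EZ(\tau)\le Ce^{\lambda\tau}. \tag{5}
$$

The last bound comes from the renewal theorem. The two limits extend to $d>1$, because such a family is obtained from one with $d=1$ by removing the families of the first $d-1$ children. Throughout, $C$ denotes constants that depend only on $f$ and the seed.

Conditioning on the first steps of the growth writes $P(k,t)$, and the mean density of the $U_v$, as a finite mixture over larger seeds. Such mixtures preserve (A), (C), and the properties of the Mellin transform from which we shall deduce (B). We may therefore assume that $t_0\ge\max(2,64\lambda/f_0)$.

Let us separate $v$ from the *rest* of the network. Let $R(\tau)$ be the size of the network without the subsequent descendants of $v$, so that $R(0)=s$. Let $\theta_m$ be the time at which $R$ reaches $m$. Let $\Sigma_m$ be the total weight at that time of the nodes outside the family of $v$. These variables are independent of the family. Put

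$$
\Delta_m=\theta_{m+1}-\lambda^{-1}\ln(m/s),\qquad m\ge s .
$$

We need two facts:

$$
\sup_v\sup_{m\ge s}\mathbb E\,e^{3\lambda\Delta_m}<\infty,\qquad\qquad \sup_{m\ge s}|\Delta_m|\to0\ \text{ in probability as } s\to\infty. \tag{6}
$$

To prove the first, choose $\kappa\in(0,1)$ such that a family with $d=1$ satisfies $\inf_\tau e^{-\lambda\tau}Z(\tau)\ge\kappa$ with probability at least $1/2$. Call the founder of such a family good. The $s-1$ nodes other than $v$ each produce children at rate at least $f_0$. So the number $B$ of their good children born by time $x$ dominates a Poisson variable of mean $f_0(s-1)x/2$.

If $B\ge2s$, then $R\ge2m$ at time $x+\lambda^{-1}\ln(m/\kappa s)$. Hence, for $x\ge32/f_0$,

$$
\Pr\big(\Delta_m>x+\lambda^{-1}\ln\kappa^{-1}\big)\le e^{2s}\,\mathbb Ee^{-B}\le e^{2s-f_0(s-1)x/4}\le e^{-sf_0x/16}\le e^{-4\lambda x}.
$$

This gives the first fact.

For the second, apply (5) to the whole network. Its size at time $\tau$ on the clock of $v$, divided by $se^{\lambda\tau}$, tends to one almost surely as $s\to\infty$, uniformly in $\tau\ge0$. For the family of $v$, the variable $\sup_\tau e^{-\lambda\tau}Z(\tau)$ is finite, and its law does not depend on $s>t_0$. Thus $R(\tau)/(se^{\lambda\tau})\to1$ uniformly in $\tau$, in probability. Taking $\tau=\theta_{m+1}$ completes the proof of (6).

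We now derive an exact formula for an individual node, which takes the place of the master equation. Fix $k\ge d$. Let $X=T_{d+1}$ be the first waiting time of $v$, and put $T=T_{k+1}-X$. Just before $T_{k+1}$, let $D$ be the number of descendants of $v$ and $\Omega$ the weight of its family. The triple $(T,D,\Omega)$ is independent of $X$.

Put $m=t-D$. The node reaches degree $k+1$ in the step $t\to t+1$ exactly when $\theta_m\le X+T<\theta_{m+1}$. Given the network at size $t$, with $v$ of degree $k$, this step has probability $f(k)$ divided by the total weight. Therefore

$$
p(k,v,t)=\frac1{f(k)}\,\mathbb E\big[(\Sigma_m+\Omega)\,\mathbf 1\{\theta_m\le X+T<\theta_{m+1}\}\big].
$$

Here and below the integrand is zero when $m<s$.

Let $\tilde{\mathbb E}$ refer to the exponentially tilted process in which the node $v$ alone has rates $f(i)+\lambda$. Up to time $T_{k+1}$, the density of the original law with respect to the tilted one is $(q_{k+1}/q_d)e^{\lambda T_{k+1}}$. Note that $q_{k+1}/f(k)=P(k)/\lambda$. In the tilted process $X$ has the density

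$$
g_d(x)=c\,e^{-cx}\,\mathbf 1\{x>0\},\qquad c=f(d)+\lambda .
$$

Integration over $X$ replaces $e^{\lambda T_{k+1}}$ times the indicator by $\int_{\theta_m}^{\theta_{m+1}}e^{\lambda\tau}g_d(\tau-T)\,d\tau$. Given the history of the rest up to $\theta_m$, the length of this interval is exponential with rate $\Sigma_m$. So, under the expectation, the integral may be replaced by $e^{\lambda\theta_{m+1}}g_d(\theta_{m+1}-T)/\Sigma_m$. Introduce

$$
\Lambda=te^{-\lambda T},\quad V=De^{-\lambda T},\quad J=\Lambda-V=me^{-\lambda T},\quad x_s=\frac1\lambda\ln\frac Js,\quad \rho=\frac mt\Big(1+\frac\Omega{\Sigma_m}\Big).
$$

The result is

$$
\frac{p(k,v,t)}{tP(k)}=\tilde{\mathbb E}\left[\frac{\rho\,e^{\lambda\Delta_m}}{\lambda q_d\,s}\;g_d(x_s+\Delta_m)\right]. \tag{7}
$$

Since $f(i)\le Ci$, we have $\Sigma_m+\Omega\le Ct$ and $\Omega\le C(1+D)$. Also, $\Sigma_m\ge f_0m/2$, so $\rho\le C$. Using $g_d(x)\le ce^{-\lambda|x|}$, we bound the integrand in (7) by

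$$
C\min\Big(\frac1J,\frac J{s^2}\Big)\big(1+e^{2\lambda\Delta_m}\big). \tag{8}
$$

The last factor is uniformly integrable by (6), because $m$ is independent of the rest. The variable $V$ is tight, uniformly in $k$. Indeed, (5) and the bound following (1) give

$$
\tilde{\mathbb E}\,V\le C\sum_{i>d}\ \prod_{d<l<i}\frac{f(l)+\lambda}{f(l)+2\lambda}<\infty . \tag{9}
$$

Next we pass to the total distribution. Let $h_v$ be the average of the integrand in (7) over the rest, with the family held fixed. By (6) and (8), $h_v\le C\min(1/J,J/s^2)$. All nodes outside the seed have $d=1$, so we may use the same copy of the family for all of them. Their sum $H=\sum_{s>t_0}h_v$ satisfies

$$
H\le C\min(1,\Lambda),\qquad\qquad H\to1\ \text{ uniformly as }\ \frac{\Lambda}{1+V}\to\infty . \tag{10}
$$

The inequality follows by summing the bound on $h_v$.

In the limit considered in (10) we have $J\to\infty$, $m/t\to1$ and $(1+D)/m\to0$. Thus $\rho\to1$ uniformly. The terms with $s\notin[\epsilon J,J/\epsilon]$ or $|x_s|<\epsilon$ contribute $O(\epsilon)$ in total. For the other terms with $s\le m$, (6) and uniform integrability give

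$$
h_v=\frac{g_1(x_s)+o(1)}{\lambda s}
$$

uniformly. For $s>m$, both $h_v$ and $g_1(x_s)$ vanish, because $m\ge J$. Since consecutive $x_s$ are spaced by approximately $1/(\lambda s)$, this is a Riemann sum for $\int g_1=1$. This proves (10).

Let $\Theta_k=\sum_{i\le k}u_i\mathcal E_i$, where the $\mathcal E_i$ are independent unit exponentials. In the tilted process, $\ln\Lambda$ is distributed as $\ln t-\Theta_k+\Theta_d$. Consider any sequence of pairs $(k,t)$ with $t\to\infty$ along which $|\ln t-\Theta_k|\to\infty$ in probability. Each seed node contributes at most $C\,\tilde{\mathbb E}[\min(J,1/J);J>0]$, which tends to zero by (9). So (9) and (10) give

$$
\frac{P(k,t)}{P(k)}-\Pr(\Theta_k<\ln t)\to0 . \tag{11}
$$

Statement (C) follows. It suffices to check (4) along sequences with $k$ fixed or $k\to\infty$. For fixed $k$, (11) applies, and both terms in (4) tend to one. For $k\to\infty$ we have $\sigma_k\to\infty$ and $\sum_{i\le k}u_i^3\le\sigma_k^2$. By Lyapunov's theorem, the distribution function of $(\Theta_k-\mu_k)/\sigma_k$ converges uniformly to the Gaussian one. In particular, the hypothesis of (11) holds, and (11) becomes (4).

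Suppose now that $\sum f(k)^{-2}<\infty$. Then $\Theta_k+\ln q_k$ converges almost surely, since its increments are independent and have summable means and variances. By (11), $P(k,t)/P(k)$ tends to $0$ if $tq_k\to0$, and to $1$ if $tq_k\to\infty$. It remains to treat $tq_k\to y\in(0,\infty)$.

In the original process, $Y_{v,i}=e^{-\lambda T_i}/q_i$ is a martingale in $i$. Its logarithm converges almost surely for the same reason as above. Its moments,

$$
\mathbb E\,Y_{v,i}^{\,z}=q_d^{-z}\prod_{d\le l<i}\frac{[1+\lambda/f(l)]^z}{1+\lambda z/f(l)},\qquad z\ge0, \tag{12}
$$

are bounded in $i$. Hence $Y_{v,i}\to Y_v>0$ almost surely and in every $L^p$. Put $Y'=e^{\lambda X}Y_v$, which is independent of $X$. The tilted law of the evolution of the family after $X$ has density $q_{d+1}Y'$ with respect to the original law. So the limits in (5) hold in the tilted process as well.

Let $W_v$, $W^R$ and $W^F$ be the limits of $e^{-\lambda\tau}$ times the sizes of the network, the rest and the family, all on the clock of $v$. Then $W_v=W^R+W^F$ and $V\to V_\infty=e^{\lambda X}W^F$. Since $t_v(i)\sim W_ve^{\lambda T_i}$,

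$$
U_v=\frac{W_v}{Y_v}=\frac{e^{\lambda X}W^R+V_\infty}{Y'} . \tag{13}
$$

Fix $v$ in (7). We have $J\to J_\infty=yY'-V_\infty$. By (8), the event $J_\infty\le0$ contributes nothing to the limit. On its complement $m\to\infty$, and (5) gives

$$
\rho\to1,\qquad \frac{e^{\lambda\Delta_m}}s\to\frac1{W^R},\qquad x_s+\Delta_m\to x_*=\frac1\lambda\ln\frac{J_\infty}{W^R}.
$$

The law of $\ln W^R$ is continuous, because the first waiting time of the rest enters it as an independent exponential shift. So $x_*\ne0$ almost surely, and the jump of $g_d$ is harmless. By uniform integrability, (7) converges to

$$
\tilde{\mathbb E}\,\frac{g_d(x_*)\mathbf 1\{J_\infty>0\}}{\lambda q_dW^R}
=\mathbb E\left[f(d)e^{-f(d)x_*}\,\frac{Y'}{\lambda J_\infty}\,\mathbf 1\{J_\infty>W^R\}\right]. \tag{14}
$$

By (13), $U_v=y$ means $X=x_*$, and $dx_*/dy=Y'/(\lambda J_\infty)$. The variable $X$ is exponential with rate $f(d)$ and independent of $(Y',V_\infty,W^R)$. Therefore (14) is the probability density of $U_v$ at $y$.

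The second moment in (12) gives $\tilde{\mathbb E}\Lambda\le Ctq_k$. By (8), the term (7) is then at most $Ctq_k/s^2$. We may thus sum the limits over $v$. The sum is the mean density $\Phi(y)$, and $\Phi(y)\le Cy$.

We have shown that $P(k,t)/P(k)\to\Phi(y)$ along every sequence with $t\to\infty$ and $tq_k\to y\in[0,\infty]$. Every such $y$ is reached by some sequence, so a diagonal argument shows that $\Phi$ is continuous. Compactness of $[0,\infty]$ then gives (3). This proves (A).

Why must $\Phi$ exceed one? The reason is that every node outside the seed has exactly one parent. To exploit this, consider the Mellin transform

$$
\hat\Phi(z)=\int_0^\infty y^{-z}\Phi(y)\,dy=\mathbb E\sum_vW_v^{-z}Y_v^z,\qquad1<\mathrm{Re}\,z<2 .
$$

We shall show that it extends meromorphically to $z_0<\mathrm{Re}\,z<2$, that its only possible real pole is a simple one at $z=1$, and that

$$
\hat\Phi(z)\to0\qquad\text{as } z\downarrow z_0 . \tag{15}
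$$

Fatou's lemma and (6) give $\mathbb E(W^R)^{-r}\le Cs^{-r}$ for $0\le r\le3$. Since $W_v\ge W^R$, the sums below converge in $L^1$ for $1<\mathrm{Re}\,z<2$.

The child $w$ born to $v$ at time $T_i$ has $W_w=e^{\lambda T_i}W_v$. Summing over parents, we obtain

$$
\sum_vW_v^{-z}\xi_v(z)=\sum_{v\notin\text{seed}}W_v^{-z}. \tag{16}
$$

Let $\chi(z)=\mathbb EY_v^z$ for $v$ outside the seed, and define

$$
K(z)=\frac{\chi(z)}{M(\lambda z)-1},\qquad \eta_v(z)=Y_v^z-K(z)\big[\xi_v(z)-\mathbf 1\{v\notin\text{seed}\}\big].
$$

By (16), the terms containing $K$ cancel in the sum, so

$$
\hat\Phi(z)=\sum_v\mathbb E\big[W_v^{-z}\eta_v(z)\big]. \tag{17}
$$

For $v$ outside the seed, $\eta_v$ has mean zero and is independent of $W^R$. We may therefore subtract $(W^R)^{-z}$ from $W_v^{-z}$ in (17). With $\zeta=\mathrm{Re}\,z>0$,

$$
|W_v^{-z}-(W^R)^{-z}|\le|z|\,W^F\,(W^R)^{-1-\zeta}.
$$

The variable $\eta_v$ is a function of the times $T_i$ alone. Given these times, the mean of $W^F$ is at most $C\xi_v(1)$, by (5) and Fatou's lemma. Hence

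$$
\big|\mathbb E[W_v^{-z}\eta_v(z)]\big|\le C|z|\,s^{-1-\zeta}\,\|\eta_v(z)\|_2 . \tag{18}
$$

The norm on the right does not depend on $s$. Each of the finitely many seed terms is at most $C\|\eta_v(z)\|_2$.

Thus (17), multiplied by $M(\lambda z)-1$, is a locally uniformly convergent series of analytic functions in $z_0<\mathrm{Re}\,z<2$. Since $M'<0$ on the real axis, the claim about the poles follows. Since $z\sum_{s\ge2}s^{-1-z}\le1$ for real $z>0$, we also get

$$
|\hat\Phi(z)|\le C\max_v\|\eta_v(z)\|_2,\qquad z_0<z<1 .
$$

This maximum involves only finitely many different laws.

To estimate it, put $Q(z)=\sum_{i\ge2}q_i^z$ and write

$$
\xi_v(z)=\sum_{i>d}q_i^z\,Y_{v,i}^{\,z}.
$$

By (12), $Y_{v,i}^{\,z}\to Y_v^z$ in $L^2$, uniformly in $z\in[0,1]$. On that interval $\chi$ is bounded away from zero and infinity, and $M(\lambda z)\le CQ(z)$. So the assumption $M(a)=\infty$ gives $Q(z)\to\infty$ as $z\downarrow z_0$.

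Each fixed index $i$ then has a vanishing weight $q_i^z/Q(z)$, and consequently

$$
\|\xi_v(z)/Q(z)-Y_v^z\|_2\to0 .
$$

Taking means for $d=1$, we find $M(\lambda z)/Q(z)-\chi(z)\to0$. It follows that $K(z)Q(z)\to1$ and $K(z)\to0$. Hence $\|\eta_v(z)\|_2\to0$, which proves (15). All these properties, and the bound $\Phi(y)\le Cy$, pass to finite mixtures. They therefore hold for every seed.

Assume now that $\Phi\le1$ everywhere. For $1<z<2$,

$$
I(z)\equiv\int_1^\infty y^{-z}[1-\Phi(y)]\,dy=\frac1{z-1}+\int_0^1y^{-z}\Phi(y)\,dy-\hat\Phi(z). \tag{19}
$$

As $\Phi(\infty)=1$, we have $(z-1)I(z)\to0$ when $z\downarrow1$. So the pole at $z=1$ cancels, and the right side is analytic at every real point of $(z_0,2)$.

Landau's theorem [14] states that the transform of a nonnegative function is singular at the real point of its abscissa of convergence. Hence $I(z)$ converges for all $z>z_0$, and (19) remains valid on $(z_0,1)$. For such $z$ it gives

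$$
\hat\Phi(z)=-\int_0^\infty y^{-z}[1-\Phi(y)]\,dy\le-\int_0^1[1-\Phi(y)]\,dy .
$$

The right side is a strictly negative constant, because $\Phi$ is continuous and $\Phi(0)=0$. This contradicts (15). Thus $\max\Phi>1$.

To finish (B), take as the seed a star with $d$ leaves and center $v$, and let $d\to\infty$. By (12), $q_dY_v$ has mean one and vanishing variance. By (5), with a constant independent of $d$,

$$
\mathbb E[q_dW_v]\le C\Big(d\,q_d+\sum_{i>d}q_i\Big)\to0,
$$

because $q_i$ is decreasing and summable. So $U_v\to0$ in probability. For every $\epsilon>0$ we have $\max\Phi\ge\Pr(U_v\le\epsilon)/\epsilon$, and therefore $\max\Phi\to\infty$.

The sum rule (15) can be checked on a solved case. For $f(k)=k$ we have $z_0=1/2$. The scaling function of [1] is $(1+w+2w^2)e^{-w}$ with $w=k^2/4t$, and it is also that of the present model with initial degrees $2$ and $1$ [4]. Here $y=1/(2w)$, and $\int_0^\infty y^{-1/2}(\Phi-1)\,dy$ is proportional to $\Gamma(-\tfrac12)+\Gamma(\tfrac12)+2\Gamma(\tfrac32)=0$, as required.

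Let us see what the results give for the usual preferences. If $f(k)=ak+O(k^{1-\epsilon})$ with $a>0$, then $q_k\sim\text{const}\cdot k^{-\lambda/a}$ and $\gamma=1+\lambda/a$. The scaling variable $tq_k$ is asymptotically a power of $k/t^{1/(\gamma-1)}$. So (A) and (B) prove the cut-off and the hump predicted in [1] for all these networks and all seeds.

If $f(k)=k^\alpha$ with $1/2<\alpha<1$, the stationary distribution is a stretched exponential. The hump is nevertheless present, at

$$
k\sim\left[\frac{(1-\alpha)\ln t}{\lambda}\right]^{1/(1-\alpha)} .
$$

For $0\le\alpha\le1/2$ it is absent. In that case the usual estimate of the cut-off, $tq_k\sim1$, also fails for the mean distribution. Within the front, where $|\mu_k-\ln t|=O(\sigma_k)$,

$$
tq_{k+1}\le\exp\big(\ln t-\mu_k-\sigma_k^2/2\big)\to0 .
$$

Thus the stationary law stays accurate up to degrees that a typical network does not contain. For $f\equiv1$, (4) gives a front at $k\approx2\ln t$ of width $\sqrt{2\ln t}$, in agreement with [4].

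In conclusion, we have obtained the finite-size factor $P(k,t)/P(k)$, uniformly in the degree, for every preference satisfying (1) and every initial configuration. When $\sum f(k)^{-2}$ converges, this factor always has a hump, and its height depends on the seed. When the sum diverges, both the hump and the dependence on the seed disappear. A hump at the end of a mean degree distribution is therefore not in itself evidence of scale-free growth.

Our proofs concern the mean distribution and one link per new node. They do not decide how many local maxima $\Phi$ has. With several links per node and a nonlinear preference, the family of a node is no longer independent of the rest, and the corresponding statements are not proved here.

---

[1] S. N. Dorogovtsev, J. F. F. Mendes, and A. N. Samukhin, *Generic scale of the "scale-free" growing networks*, arXiv preprint (November 2000).

[2] P. L. Krapivsky and S. Redner, J. Phys. A **35**, 9517 (2002); cond-mat/0207107.

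[3] B. Waclaw and I. M. Sokolov, Phys. Rev. E **75**, 056114 (2007); cond-mat/0609728.

[4] C. Godrèche, H. Grandclaude, and J. M. Luck, J. Stat. Phys. **137**, 1117 (2009); arXiv:0907.1470.

[5] S. Bubeck, E. Mossel, and M. Z. Rácz, arXiv:1401.4849.

[6] N. Curien, T. Duquesne, I. Kortchemski, and I. Manolescu, arXiv:1406.1758.

[7] P. L. Krapivsky, S. Redner, and F. Leyvraz, Phys. Rev. Lett. **85**, 4629 (2000).

[8] A. Rudas, B. Tóth, and B. Valkó, Random Struct. Algorithms **31**, 186 (2007).

[9] S. Banerjee and S. Bhamidi, Probab. Theory Relat. Fields **180**, 891 (2021).

[10] S. Dereich and P. Mörters, Electron. J. Probab. **14**, 1222 (2009).

[11] T. Iyer, arXiv:2410.24170.

[12] O. Nerman, Z. Wahrsch. Verw. Gebiete **57**, 365 (1981).

[13] R. A. Doney, J. Appl. Probab. **9**, 707 (1972).

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. II, §5.
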